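\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cob}{C_{\mathsf{ob}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Quadratically Constrained Channels with Delayed Adversaries:\\ Capacity and the Critical Delay $\sqrt{n\log n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice sends Bob a real vector of length $n$ and power $P$. A jammer James adds a vector of power $N$, choosing each coordinate after observing Alice's transmission with a \emph{delay} of $\Delta$ symbols. Alice and Bob share no key. The two extremes, a causal jammer ($\Delta=0$) and an oblivious one ($\Delta=n$), have been studied before.

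We determine the capacity for every growing delay outside a single critical scale. If $\Delta\gg\sqrt{n\log n}$, eavesdropping is useless: the capacity is $\frac12\log(1+P/N)$ for all $N<P$. If $1\ll\Delta\ll\sqrt{n\log n}$, the capacity is an explicit function of $N/P$, given by a renewal equation. It is strictly smaller than $\frac12\log(1+P/N)$ exactly when $1<P/N<2.81\ldots$, and it tends to zero as $N\uparrow P$. For every rate between the two values, the delay that is necessary and sufficient has order $\sqrt{n\log n}$. Finally, a delay of one symbol already raises the largest tolerable jamming power from $P/2$ to $P$. The proofs rest on a new attack that uses polynomially many decoy codewords, and on a new multilinear check that additive interference of power less than $P$ cannot forge.
\end{abstract}

\section{Introduction}

Alice encodes a message as a vector $x\in\R^n$ and sends it to Bob one coordinate at a time. A jammer James, who knows the code, adds a vector $s$, and Bob decodes from $y=x+s$. Alice may randomize, but she shares no randomness with Bob. The two energies are limited:
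\[
\|x\|^2\le nP,\qquad \|s\|^2\le nN .
\]
James listens to Alice, but he needs time to react. His $t$-th symbol may depend only on $x_1,\dots,x_{t-\Delta}$.

Li, Dey, Jaggi, Langberg and Sarwate \cite{LDJLS} studied the case $\Delta=0$. They placed it on a scale of delays that runs from the worst-case noise of coding theory to the input-independent noise of Shannon theory. This paper concerns the positive half of that scale.
\begin{quote}
\emph{At what rate can Alice communicate against a jammer with delay $\Delta$, and how slow must he be for his eavesdropping to be worthless?}
\end{quote}
Write $\nu=N/P$, and let $\Cob(\nu)=\frac12\log(1+1/\nu)$ for $\nu<1$. We show that for every $\nu<1$ the capacity is
\begin{equation}\label{eq:main}
C=\begin{cases}
C_*(\nu) &\text{if }\Delta\to\infty\text{ and }\Delta/\sqrt{n\log n}\to0,\\
\Cob(\nu) &\text{if }\Delta/\sqrt{n\log n}\to\infty,
\end{cases}
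\end{equation}
where $C_*$ is given in Definition~\ref{def:C}. As $N\uparrow P$, the first value tends to zero and the second to half a bit.

\subsection{Related Work}

\subsubsection{Classes of Adversaries}

\paragraph{Oblivious.} If James sees nothing of $x$, the channel is the Gaussian arbitrarily varying channel of Hughes and Narayan \cite{HN}. Without a key, its capacity is $\Cob$ for $N<P$ and zero otherwise. Csisz\'ar and Narayan \cite{CN} proved this for deterministic codes. Haddadpour et al.\ \cite{HSBJ} proved it for stochastic codes against a jammer who knows the message.

\paragraph{Omniscient.} If James knows all of $x$ in advance, the problem is that of packing spheres in a ball \cite{Bla}. The capacity is positive exactly when $N<P/2$, and its value is unknown.

\paragraph{Causal.} For $\Delta=0$, the paper \cite{LDJLS} expresses the capacity as a limit of optimizations over power allocations. The threshold is again $N<P/2$. That work builds on the babble-and-push attack of Dey et al.\ \cite{DJLS13} and on the chunked stochastic codes of Chen, Jaggi and Langberg \cite{CJL}. General finite alphabets are considered in \cite{ZJLS}.

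\paragraph{Delayed.} Positive delays have been studied over discrete alphabets; see the monograph \cite{mono}. Capacities under a delay linear in $n$ are known for a class of channels \cite{DJLS10} and for large alphabets \cite{DJL}. For binary erasures, one symbol of delay already gives the oblivious capacity \cite{DJLS16}. We know of no earlier capacity result for the quadratically constrained channel with $0<\Delta<n$, and of no earlier appearance of the scale $\sqrt{n\log n}$ in these problems.

\subsubsection{Borrowed Ideas}

The first and last phases of our attack, and the idea of optimizing a non-uniform power allocation against them, come from \cite{DJLS13,LDJLS}. Its selection step resembles multiple-try Metropolis sampling \cite{LLW}. Our short-delay code follows the principle of \cite{CJL}: list decode a prefix, then use fresh randomness to eliminate the false entries.

Our long-delay code prunes a list with a hash, as in \cite{Lan}. It also uses a chain of keys whose security rests on timing, an idea familiar from stream authentication \cite{Fawkes,TESLA}, where it is combined with cryptographic assumptions. Keyless authentication over noisy channels \cite{GBKKY,BPDK} allows Bob to reject a jammed transmission, whereas here he must decode it.

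\subsection{Main Contributions}

\begin{itemize}
\item \emph{\underline{Converse}:} Babble-and-push requires James to know the channel output up to the moment he starts pushing, which a delay prevents. We give an attack that crosses the gap and works for all delays up to a small multiple of $\sqrt{n\log n}$ (Theorem~\ref{thm:conv}).
\item \emph{\underline{Achievability with short delay}:} Every rate below $C_*$ is achievable with a bounded delay, and a positive rate is achievable with delay one whenever $N<P$ (Theorem~\ref{thm:short}). We solve the underlying power allocation problem exactly.
\item \emph{\underline{Achievability with long delay}:} Every rate below $\Cob$ is achievable once the delay is a large multiple of $\sqrt{n\log n}$ (Theorem~\ref{thm:long}). The result allows additional Gaussian noise and deterministic encoding. It therefore extends the theorems of \cite{CN,HSBJ} from delay $n$ down to the smallest possible order of delay.
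\item \emph{\underline{Channel capacity}:} Together these give \eqref{eq:main} (Corollary~\ref{cor:cap}).
\end{itemize}

\subsection{Outline}

Section~\ref{sec:model} gives the model and Section~\ref{sec:results} the results. Section~\ref{sec:game} solves the power allocation problem. Section~\ref{sec:conv} proves the converse, and Sections~\ref{sec:short} and~\ref{sec:long} construct the codes. The random coding lemmas are proved in the appendix.

\section{Model and Preliminaries}\label{sec:model}

\subsection{Notation}

Logarithms are natural and rates are in nats. By scaling, we take $P=1$ and $N=\nu$. We write $\cos(x,y)=\ip xy/(\|x\|\|y\|)$. The restriction of $x$ to a set of times $I$ is $x_I$. \emph{With high probability} means with probability $1-o(1)$ as $n\to\infty$. For statements about a transmission, this is uniform in the message and in James's strategy.

\subsection{Communication Model}

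A \emph{code of rate $R$} has $M=\lceil e^{nR}\rceil$ messages. Its encoder maps the message $W$ to a random $X\in\R^n$ with $\|X\|^2\le n$. Its decoder, which may be randomized, estimates $W$ from $Y=X+S$.

\begin{definition}[\emph{Delayed Jammer}]
A jammer with delay $\Delta$ chooses each $S_t$ as a function of $X_1,\dots,X_{t-\Delta}$ and his private randomness, so that $\|S\|^2\le n\nu$ always. An \emph{informed} jammer may also use $W$.
\end{definition}

A rate $R$ is \emph{achievable} with delays $(\Delta_n)$ if there are codes of rate $R$ whose error probability, maximized over jammers with delay $\Delta_n$, tends to zero. The \emph{capacity} is the supremum of the achievable rates. It is nondecreasing in the delay.

We prove converses for the average error probability and uninformed jammers. We prove achievability for the maximal error probability and informed jammers. Hence the results do not depend on these conventions.

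In the \emph{noisy} channel, $Y=X+S+Z$, where $Z$ has independent $\mathcal N(0,\sigma^2)$ coordinates. There James may also see $Z_1,\dots,Z_{t-\Delta}$. Unless stated otherwise, $\sigma=0$.

Two standard attacks need no observation at all \cite{CN,HSBJ}. Gaussian noise of variance just below $\nu$ limits the capacity to $\frac12\log(1+1/(\nu+\sigma^2))$. If $\nu\ge1$, sending an independent codeword makes the capacity zero.

\section{Main Results}\label{sec:results}

\subsection{The Capacity Formula}

Let
\[
\varphi(r)=\frac1{e^{2r}-1},\qquad\text{so that}\qquad \varphi'(r)=-\frac1{2\sinh^2r}.
\]
This is the noise-to-signal ratio at which a Gaussian channel has capacity $r$. It is decreasing and strictly convex, so $\varphi(r)-r\varphi'(r)$ decreases from $\infty$ to $0$. Define $r_0$, $\nu_0$ and $\lambda$ by
\begin{equation}\label{eq:r0}
\nu_0=\varphi(r_0),\qquad \lambda=-\varphi'(r_0),\qquad \nu_0+\lambda r_0=1 .
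\end{equation}
Numerically, $r_0\approx0.6694$ and $\nu_0\approx0.3553\approx1/2.81$. For $z\ge0$, put
\[
\rho(z)=\operatorname{arsinh}\big(e^{-z/2}\sinh r_0\big),\qquad\text{so that}\qquad -\varphi'(\rho(z))=\lambda e^z .
\]
Let $V_1,V_2,\dots$ be independent with $\Pr(V_i>z)=\rho(z)/r_0$. Let $\mu=\sum_{k\ge0}\operatorname{Law}(V_1+\dots+V_k)$ be their renewal measure. It has a unit atom at $0$ and a positive density on $(0,\infty)$. Therefore
\[
A_0(u)=\mu([0,u]),\qquad A_1(u)=\int_{[0,u]}e^z\,\mu(dz)
\]
increase continuously and strictly from $1$ to $\infty$.

\begin{definition}\label{def:C}
For $\nu\le\nu_0$, let $C_*(\nu)=\Cob(\nu)$. For $\nu\ge1$, let $C_*(\nu)=0$. For $\nu_0<\nu<1$, let
\[
C_*(\nu)=\frac{r_0}{A_0(u)},\qquad\text{where $u$ solves}\quad A_1(u)=\frac{1-\nu_0}{1-\nu}.
\]
\end{definition}

\subsection{Intuition behind the Formula}

A delayed jammer does not know the current symbol. On a stretch where Alice uses power $p$, he can \emph{babble}: Gaussian noise of power $p\varphi(r)$ limits Bob to $r$ nats per symbol. He can also \emph{push}: adding a second codeword, at power $p$, makes the two codewords indistinguishable. If he babbles while Bob is still uncertain and then pushes a codeword that Bob finds plausible, he wins. The rate $C_*$ is the largest at which some power allocation makes every such plan too expensive.

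To choose a plausible codeword, James needs to know the last $\Delta$ outputs, and he does not. He can, however, spend energy $\eta n$ on those $\Delta$ positions. Bob then learns only $O(\Delta^2/n)$ nats from them. Next, James pushes $n^{1/5}$ candidates at once until his observation catches up. If $\Delta^2/n$ is small compared with $\log n$, one of the candidates is likely to be plausible, and he continues with that one.

If $\Delta^2/n$ is large compared with $\log n$, Alice can send $O(\log n)$ fresh bits per $\Delta$ symbols in a way that James cannot erase. She uses them as a key, and replaces the key before he learns it. He can cheaply add false keys of his own. Our multilinear check lets Bob discard a false key unless James supports it with Alice's full power, which he cannot do throughout the transmission.

\subsection{Converse}

\begin{theorem}[\emph{Converse}]\label{thm:conv}
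Let $R>C_*(\nu)$. There is $c>0$ such that, for all large $n$, every code of rate $R$ has average error probability at least $c$ against some jammer with delay $\lfloor c\sqrt{n\log n}\rfloor$.
\end{theorem}

\subsection{Achievability}

\begin{theorem}[\emph{Short Delay}]\label{thm:short}
Let $\nu<1$.
\begin{enumerate}
\item[(a)] For every $R<C_*(\nu)$ there is an integer $d$ such that $R$ is achievable with the fixed delay $d$.
\item[(b)] A positive rate is achievable with delay $1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\emph{Long Delay}]\label{thm:long}
Let $\nu<1$, $\sigma\ge0$ and $R<\frac12\log(1+1/(\nu+\sigma^2))$. There is $\Gamma$ such that $R$ is achievable on the noisy channel with delay $\lceil\Gamma\sqrt{n\log n}\rceil$. For the average error probability and uninformed jammers, the encoder can be deterministic.
\end{theorem}

Monotonicity in the delay and the two standard attacks now give the following.

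\begin{corollary}[\emph{Channel Capacity}]\label{cor:cap}
For $\nu<1$, the capacity is given by \eqref{eq:main}. The capacity with a fixed delay $d\ge1$ is positive exactly when $\nu<1$, and it converges to $C_*(\nu)$ as $d\to\infty$.
\end{corollary}

\subsection{Size of the Gap}

\begin{theorem}\label{thm:gap}
The function $C_*$ is continuous and nonincreasing. We have $C_*(\nu)<\Cob(\nu)$ for $\nu_0<\nu<1$. As $\nu\uparrow1$,
\[
C_*(\nu)\sim\frac{2\int_0^{r_0}r\coth r\,dr}{\log\frac1{1-\nu}} .
\]
\end{theorem}

Thus every growing delay gives the oblivious capacity when $P/N\ge1/\nu_0$, and the transition at $\sqrt{n\log n}$ occurs at every ratio $1<P/N<1/\nu_0$. Some approximate values, in bits, are shown below. They are not used in the proofs.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$N/P$ & 0.7 & 0.9 & 0.99 & 0.999\\
\midrule
$C_*$ & 0.61 & 0.44 & 0.29 & 0.22\\
$\Cob$ & 0.64 & 0.54 & 0.50 & 0.50\\
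\bottomrule
\end{tabular}
\end{center}

\begin{remark}
Theorem~\ref{thm:conv} also holds for the noisy channel, since Bob could add the noise himself. Hence, for every $\sigma$, the transition occurs when $N<P$ is close enough to $P$.
\end{remark}

\section{Solution of the Optimization}\label{sec:game}

Divide the transmission into $K$ equal chunks with powers $p=(p_1,\dots,p_K)$. A \emph{plan} consists of an integer $0\le m\le K$ and numbers $r_1,\dots,r_m>0$. Its rate and its cost against $p$ are
\[
\frac1K\sum_{j\le m}r_j
\qquad\text{and}\qquad
\frac1K\Big(\sum_{j\le m}p_j\varphi(r_j)+\sum_{j>m}p_j\Big).
\]
Fix $0<\nu<1$ and write $C_*=C_*(\nu)$.

\begin{lemma}[\emph{Alice's Allocation}]\label{lem:alice}
There are $\lambda_*,p_{\max}>0$ such that, for every $K$, some $p\in(0,p_{\max}]^K$ with mean $1$ has the following property. Every plan of rate $\bar r\le C_*$ costs at least $\nu+\lambda_*(C_*-\bar r)$.
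\end{lemma}

\begin{lemma}[\emph{James's Plan}]\label{lem:james}
Let $\eta>0$ and let $K$ be large enough. For every $p\in[0,\infty)^K$, some plan of rate at most $C_*$ costs at most $(\nu+\eta)\frac1K\sum_jp_j$.
\end{lemma}

\subsection{The Case $\nu\le\nu_0$}

Here $\varphi(C_*)=\nu$ and $C_*\ge r_0$. James takes $m=K$ and all $r_j=C_*$.

Alice takes all $p_j=1$, and $\lambda_*=-\varphi'(C_*)$. By convexity, $\varphi(r)\ge a-\lambda_*r$ with $a=\nu+\lambda_*C_*$. Also $a\le1$, because $C_*\ge r_0$. So a plan of rate $\bar r$ costs at least $a-\lambda_*\bar r$, as required.

\subsection{The Case $\nu>\nu_0$}

Put $g(z)=1-\varphi(\rho(z))$. We claim that, for all $w\ge0$,
\begin{equation}\label{eq:renew}
\int_{[0,w]}\rho(w-z)\,\mu(dz)=r_0,\qquad
\int_{[0,w]}g(w-z)\,e^z\mu(dz)=1-\nu_0 .
\end{equation}
Let $f=-\rho'/r_0$ be the density of $V_1$. Then $\mu=\delta_0+f*\mu$. Evaluating both sides on $[0,w]$ gives the first identity.

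For the second, \eqref{eq:r0} gives $g(0)=1-\nu_0$ and $g'(z)=\lambda e^z\rho'(z)=-(1-\nu_0)\tilde f(z)$, where $\tilde f(z)=e^zf(z)$. Hence $g(z)=(1-\nu_0)(1-\int_0^z\tilde f)$. The measure $\tilde\mu(dz)=e^z\mu(dz)$ satisfies $\tilde\mu=\delta_0+\tilde f*\tilde\mu$. Evaluating this on $[0,w]$ gives the second identity.

Let $u$ be as in Definition~\ref{def:C}, and let $t_0=1/A_0(u)$. Define $z(t)=0$ on $[0,t_0]$ and $z(t)=A_0^{-1}(tA_0(u))$ on $[t_0,1]$. For $\tau\in[t_0,1]$, this map sends Lebesgue measure on $[0,\tau]$ to $\mu/A_0(u)$ on $[0,z(\tau)]$. Set
\[
p(t)=\frac{A_0(u)}{A_1(u)}\,e^{z(t)},\qquad r_\tau(t)=\rho\big(z(\tau)-z(t)\big)\quad(0\le t\le\tau).
\]
Then $p$ is positive and nondecreasing, and $\int_0^1p=1$. By \eqref{eq:renew}, for every $\tau\in[t_0,1]$,
\begin{equation}\label{eq:equal}
\int_0^\tau r_\tau=C_*,\qquad \int_0^\tau p\,\varphi(r_\tau)+\int_\tau^1p=1-\frac{1-\nu_0}{A_1(u)}=\nu .
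\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:alice}]
Let $r$ be a positive step function on $[0,\tau]$. First suppose $\tau\ge t_0$. We have $p(t)\varphi'(r_\tau(t))=-\lambda p(\tau)$ for all $t\le\tau$. So convexity and \eqref{eq:equal} give
\begin{equation}\label{eq:tangent}
\int_0^\tau p\,\varphi(r)+\int_\tau^1p\ \ge\ \nu+\lambda p(\tau)\Big(C_*-\int_0^\tau r\Big),
\end{equation}
with equality only if $r=r_\tau$ almost everywhere.

If $\tau<t_0$, then $p$ is constant on $[0,\tau]$. The tangent bound $\varphi(r)\ge1-\lambda r$ and the identity $\lambda p(0)C_*=1-\nu$ give \eqref{eq:tangent} again.

Now let $p_j$ be the average of $p$ on $((j-1)/K,j/K]$. Apply \eqref{eq:tangent} with $\tau=m/K$ and $r=r_j$ on the $j$-th interval. The lemma follows with $\lambda_*=\lambda p(0)$ and $p_{\max}=p(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:james}]
We choose the plan at random. Draw $\zeta$ from the probability measure $\tilde\mu/A_1(u)$ on $[0,u]$, and let $\tau=A_0(u-\zeta)/A_0(u)$, so that $z(\tau)=u-\zeta$. The law of $\tau$ has no atom in $(0,1)$. Put $c_\tau(t)=\varphi(r_\tau(t))$ for $t\le\tau$, and $c_\tau(t)=1$ for $t>\tau$. By \eqref{eq:renew}, for every $t$,
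\[
\E[1-c_\tau(t)]=\frac1{A_1(u)}\int_{[0,u-z(t)]}g\big(u-z(t)-\zeta\big)\,\tilde\mu(d\zeta)=1-\nu .
\]
Take $m=\lfloor K\tau\rfloor$, and let $r_j$ be the average of $r_\tau$ on the $j$-th interval. The rate is at most $C_*$ by \eqref{eq:equal}.

The weight of $p_j$ in the cost is $\varphi(r_j)$ or $1$. By Jensen's inequality it is at most the average of $c_\tau$ on the $j$-th interval, unless $\tau$ is interior to that interval, in which case it equals $1$. For large $K$, the exception has probability at most $\eta$, uniformly in $j$. So every weight has expectation at most $\nu+\eta$, and some realization gives the required plan.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Continuity and monotonicity follow from those of $A_0$ and $A_1$, since $\Cob(\nu_0)=r_0$. For $\nu>\nu_0$, apply \eqref{eq:tangent} with $\tau=1$ and the constant function $r=\Cob(\nu)$. The left side equals $\nu$. The inequality is strict because $r_\tau$ is not constant. Hence $C_*<\Cob$.

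The elementary renewal theorem \cite{Fel} gives $A_0(u)\sim u/\E V_1$. For every $0<\varepsilon<1$,
\[
e^{(1-\varepsilon)u}\big(A_0(u)-A_0((1-\varepsilon)u)\big)\le A_1(u)\le e^uA_0(u),
\]
so $u\sim\log A_1(u)\sim\log\frac1{1-\nu}$. Finally, $r_0\,\E V_1=\int_0^\infty\rho=2\int_0^{r_0}r\coth r\,dr$.
\end{proof}

\section{Converse}\label{sec:conv}

We prove Theorem~\ref{thm:conv}. By continuity, choose $\nu'<\min(\nu,1)$ with $C_*(\nu')<R$. Put $\varepsilon=(R-C_*(\nu'))/3$ and $\delta=\varepsilon/(2R)$. Choose $\eta>0$ so that
\begin{equation}\label{eq:eta}
(\nu'+\eta)(1+\eta)+2\eta<\nu,\qquad \tfrac\eta2\log(1+1/\eta)<\varepsilon .
\end{equation}
Take $K$ from Lemma~\ref{lem:james} for $\nu'$ and $\eta$. Let $c>0$ satisfy $2c^2/\eta^2\le\delta/20$, and put
\[
\Delta=\lfloor c\sqrt{n\log n}\rfloor,\qquad L=\lfloor n^{1/5}\rfloor,\qquad \ell=\lceil n/K\rceil .
\]

\subsection{Preparation}

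Fix a code of rate $R$. Extend each codeword by zeros beyond time $n$. The attack is described on the extended time axis, and the decoder reads only the first $n$ outputs.

Cut the first $K\ell$ positions into chunks of length $\ell$. The \emph{class} of a codeword is $(p_1,\dots,p_K)$, where $p_j$ is the least multiple of $\eta$ strictly above its average power in chunk $j$. The mean of the $p_j$ is at most $1+\eta$, and there are at most $D=(K/\eta+2)^K$ classes.

Fix a most likely class $p$, and let $Q$ be the law of $(W,X)$ conditioned on it. \emph{All probabilities and entropies below are computed under $Q$.} Every message has probability at most $D/M$, so $H(W)\ge nR-\log D$. Let $(m,r_1,\dots,r_m)$ be the plan that Lemma~\ref{lem:james} assigns to $p$. It comes from a finite set that does not depend on $n$.

There are $\lfloor\eta n/(2\Delta)\rfloor$ disjoint intervals of length $2\Delta$ in $(m\ell,m\ell+\eta n]$. For large $n$, one of them, $(a,a+2\Delta]$, carries expected codeword energy at most $4\Delta/\eta$. Call its two halves $I_1$ and $I_2$.

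\subsection{The Decoy Attack}

\begin{enumerate}
\item \emph{Babble.} In chunk $j\le m$, James adds independent Gaussian noise of variance $p_j\varphi(r_j)$. On $(m\ell,a]$ he uses variance $1$.
\item \emph{Blind.} On $I_1$ he adds independent Gaussian noise of variance $v=\eta n/\Delta$.
\item \emph{Decoy.} When $I_2$ begins, he knows $Y_{\le a}$. He draws $L-1$ independent pairs from the posterior law of $(W,X)$ given $Y_{\le a}$. On $I_2$ he adds the sum of their codewords.
\item \emph{Push.} He draws a uniform $I\in\{1,\dots,L\}$, assigns the label $I$ to Alice's pair, and assigns the other labels to his own pairs. This defines a list $\mathcal P=(W^{(i)},X^{(i)})_{i\le L}$. After $I_2$ ends he knows $X_{I_1}$ and $Y_{I_1}$, so he can draw $J$ with
\[
\Pr(J=i)\ \propto\ \exp\Big(-\|Y_{I_1}-X^{(i)}_{I_1}\|^2/2v\Big).
\]
From then on he adds $X^{(J)}$ if $J\ne I$, and nothing if $J=I$.
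\end{enumerate}
This strategy has delay $\Delta$, and it is defined whether or not Alice's codeword lies in the class $p$. James stops if the next symbol would exceed his budget. We analyze the attack without this stopping rule, and then show that the rule rarely applies.

\subsection{Analysis}

\begin{lemma}\label{lem:differ}
For large $n$, $\Pr(W^{(J)}\ne W)\ge\delta/2$.
\end{lemma}

\begin{proof}
The capacity formula for Gaussian channels gives
\[
I(W;Y_{\le a})\le\ell\sum_{j\le m}r_j+\frac{\eta n}2\log(1+1/\eta)\le n\big(C_*(\nu')+\varepsilon\big)+O(1).
\]
Hence $H(W\mid Y_{\le a})\ge\varepsilon n$ for large $n$. Let $\pi$ be the posterior probability of the true message given $Y_{\le a}$. We have $\Pr(\pi\le e^{-x}/M)\le e^{-x}$, so $\E(\log\frac1\pi-\log M)^+\le1$. Therefore
\[
\varepsilon n\le\E\log\tfrac1\pi\le\log L+\Pr(\pi\le1/L)\log M+1,
\]
and $\Pr(\pi\le1/L)\ge\delta$ for large $n$.

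Given $Y_{\le a}$, the entries of $\mathcal P$ are i.i.d., and $I$ is uniform and independent of them. Let $n_W$ be the number of entries whose message is $W$. Its conditional mean given $(W,Y_{\le a})$ is $1+(L-1)\pi$. By Jensen's inequality,
\[
H(W\mid Y_{\le a},\mathcal P)=\E\log\frac L{n_W}\ge\E\log\frac L{1+(L-1)\pi}\ge\delta\log\frac L2 .
\]
The blinding noise is independent of $(W,X,Y_{\le a},\mathcal P)$, so
\[
I(W;Y_{I_1}\mid Y_{\le a},\mathcal P)\le I(X_{I_1};Y_{I_1})\le\frac{\E\|X_{I_1}\|^2}{2v}\le\frac{2\Delta^2}{\eta^2n}\le\frac\delta{20}\log n .
\]
With $\mathcal G=(Y_{\le a},\mathcal P,Y_{I_1})$, we obtain $H(W\mid\mathcal G)\ge(3\delta/4-o(1))\log L$.

Given $\mathcal G$, the message $W$ takes at most $L$ values and is independent of $J$. Fano's inequality gives $H(W\mid\mathcal G)\le\log2+\Pr(W^{(J)}\ne W)\log L$, and the lemma follows.
\end{proof}

The law used to draw $J$ is the conditional law of $I$ given $\mathcal G$. So $I$ and $J$ are i.i.d.\ given $\mathcal G$. On $I_2$, the output is $\sum_iX^{(i)}$, which is determined by $\mathcal G$. After $I_2$, on the event $I\ne J$, it is $X^{(I)}+X^{(J)}$. Thus, on $I\ne J$, exchanging $I$ and $J$ preserves both the joint law and the output.

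The decoder cannot output two different messages. By this symmetry and Lemma~\ref{lem:differ}, it errs with probability at least $\delta/4$.

It remains to bound James's energy.
\begin{itemize}
\item The first two phases have expected energy at most $\ell\sum_{j\le m}p_j\varphi(r_j)+2\eta n$. The variance of this energy is $O(n+n^2/\Delta)=o(n^2)$.
\item Each decoy has marginal law $Q$. So the third phase has expected energy at most $L^2\cdot4\Delta/\eta=o(n)$.
\item Every decoy lies in the class $p$. So the fourth phase has energy at most $\ell\sum_{j>m}p_j$.
\end{itemize}
By Lemma~\ref{lem:james} and \eqref{eq:eta}, the total is below $n\nu$ with high probability. Removing the conditioning on the class, the average error probability is at least $\delta/(5D)$ for large $n$. The argument holds for every smaller $c>0$, so we may take $c\le\delta/(5D)$. This proves Theorem~\ref{thm:conv}.\hfill$\blacksquare$

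\section{Achievability with Short Delay}\label{sec:short}

Both capacity-achieving codes use the following standard list-decoding property, proved in Appendix~\ref{app:list}.

\begin{lemma}\label{lem:list}
Fix $K\ge1$, $R,\varepsilon>0$, $\delta\ge0$ and $\theta_{\max}<1$. Suppose there are at most $e^{K\ell R+O(1)}$ messages. For each message $w$ and each $j\le K$, let $\mathcal C_j(w)$ be a family of at most $e^{\delta\ell}$ random vectors in $\R^\ell$, each with uniformly distributed direction. Suppose the families are independent. There is a constant $L$ such that, with probability tending to one as $\ell\to\infty$, the following holds.

For all $m\le K$, all nonzero $y_1,\dots,y_m$, and all $\theta_1,\dots,\theta_m\in[0,\theta_{\max}]$ with
\[
\frac1K\sum_{j\le m}\frac12\log\frac1{1-\theta_j^2}\ge R+\delta+\varepsilon,
\]
at most $L$ messages $w$ have, for every $j\le m$, some $x\in\mathcal C_j(w)$ with $\cos(x,y_j)\ge\theta_j$.
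\end{lemma}

\subsection{Encoding}

Let $R<C_*$ and $\varepsilon=(C_*-R)/3$. With the constants of Lemma~\ref{lem:alice}, choose $K$, then $0<\eta\le1/10$, and then $d$, so that
\begin{equation}\label{eq:par}
\frac{p_{\max}}K+12\eta<\lambda_*\varepsilon,\qquad \frac{\log2}d<\min\Big(\frac{\eta^2}8,\frac\varepsilon2\Big).
\end{equation}
Let $p$ be the allocation of that lemma. We assume that $Kd$ divides $n$. Leaving $O(1)$ positions unused changes $R$ and $\nu$ by $O(1/n)$, which the strict inequalities absorb. Cut the positions into $K$ chunks of length $\ell=n/K$, and cut each chunk into \emph{segments} of length $d$.

For every message $w$, chunk $j$ and \emph{seed} $a\in\{1,\dots,n^2\}$, draw $c_j(w,a)$ independently and uniformly from the sphere of radius $\sqrt{\ell p_j}$ in $\R^\ell$. To send $w$ in chunk $j$, Alice picks a fresh uniform seed $a_j$. She multiplies each segment of $c_j(w,a_j)$ by a fresh uniform sign and sends the result $X_j$. Let $\mathcal C_j(w)$ be the family of the $n^22^{\ell/d}$ possible results.

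Call $a$ \emph{spiky} for $(j,w)$ if a segment of $c_j(w,a)$ has energy above $\sqrt n$. For $w'\ne w$, call $a$ \emph{bad} for $(j,w,w')$ if $\ip{c_j(w,a)}{x}>\eta\ell p_j$ for some $x\in\mathcal C_j(w')$. The family $\mathcal C_j(w')$ is closed under sign changes of segments. So if $a_j$ is not bad, then $\ip{X_j}x\le\eta\ell p_j$ for all $x\in\mathcal C_j(w')$, whatever the signs.

\begin{lemma}\label{lem:seeds}
With high probability, every $(j,w)$ has at most $n$ spiky seeds, and every $(j,w,w')$ has at most $n$ bad seeds.
\end{lemma}

The proof is in Appendix~\ref{app:seeds}. Fix a codebook that satisfies Lemma~\ref{lem:seeds}, and Lemma~\ref{lem:list} with $\delta=\varepsilon$ and $\theta_{\max}=1-\eta$.

\subsection{Decoding}

A message $w'$ is \emph{consistent} with chunk $j$ if $\ip{Y_j}x\ge(1-\eta)\ell p_j$ for some $x\in\mathcal C_j(w')$. Bob outputs the unique message that is consistent with all chunks, if there is one.

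\subsection{Proof of Theorem~\ref{thm:short}(a)}

Fix the message $w$ and a jammer with delay $d$. With probability at least $1-K/n$, no seed is spiky. Condition on such seeds and on James's randomness. His noise in a segment does not depend on the sign of that segment or on later signs. So $\ip{S_j}{X_j}$ is a sum of martingale differences, with second moment at most $\sqrt n\cdot n\nu$. By Chebyshev's inequality, with high probability,
\begin{equation}\label{eq:orth}
|\ip{S_j}{X_j}|\le\eta\ell p_j\quad\text{for all }j .
\end{equation}

Let $\mathcal L_j$ be the set of messages consistent with chunks $1,\dots,j-1$. It is independent of $a_j$. Hence, with probability at least $1-KL/n$,
\begin{equation}\label{eq:fresh}
\text{whenever }|\mathcal L_j|\le L,\text{ the seed }a_j\text{ is bad for no }w'\in\mathcal L_j\setminus\{w\}.
\end{equation}

Assume \eqref{eq:orth} and \eqref{eq:fresh}. Then $w$ is consistent with all chunks. Put
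\[
e_j=\frac{\|S_j\|^2}\ell,\qquad v_j=\frac{(1+2\eta)p_j+e_j}{(1-\eta)^2}-p_j,\qquad r_j=\frac12\log\Big(1+\frac{p_j}{v_j}\Big).
\]
Then $v_j=p_j\varphi(r_j)\ge e_j$ and $\frac1K\sum_j(v_j-e_j)\le8\eta$.

Let $m$ be the first index with $\frac1K\sum_{j\le m}r_j>C_*-\varepsilon=R+2\varepsilon$. It exists, because otherwise Lemma~\ref{lem:alice} would give $\nu+\lambda_*\varepsilon\le\frac1K\sum_jv_j\le\nu+8\eta$.

By \eqref{eq:orth}, $\|Y_j\|^2\le\ell((1+2\eta)p_j+e_j)$. So any $x$ that witnesses consistency with chunk $j$ has $\cos(x,Y_j)\ge\theta_j$, where $\theta_j^2=p_j/(p_j+v_j)$. We have $\theta_j\le1-\eta$ and $\frac12\log\frac1{1-\theta_j^2}=r_j$. Lemma~\ref{lem:list} therefore gives $|\mathcal L_j|\le L$ for all $j>m$.

Suppose that some $w'\ne w$ is consistent with all chunks. For $j>m$, by \eqref{eq:fresh}, its witness $x$ satisfies
\[
\ip{S_j}x=\ip{Y_j}x-\ip{X_j}x\ge(1-2\eta)\ell p_j .
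\]
The Cauchy--Schwarz inequality gives $e_j\ge(1-4\eta)p_j$. Now apply Lemma~\ref{lem:alice} to the plan $(m-1,r_1,\dots,r_{m-1})$:
\[
\nu\ge\frac1K\sum_je_j\ge\frac1K\Big(\sum_{j<m}v_j+\sum_{j>m}p_j\Big)-12\eta\ge\nu+\lambda_*\varepsilon-\frac{p_{\max}}K-12\eta .
\]
This contradicts \eqref{eq:par}, so Bob decodes correctly.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:short}(b)}

Choose $\alpha>0$ with $\sqrt\nu+\sqrt{2\alpha}<1$, and let $\ell=\lfloor\alpha n\rfloor$. By Hoeffding's inequality \cite{Hoe}, a random $\ell$-subset of $\{1,\dots,n\}$ meets a fixed one in more than $2\alpha\ell$ points with probability at most $e^{-2\alpha^2\ell}$. A greedy choice thus gives $e^{\Omega(n)}$ sets $B_w$ of size $\ell$ with pairwise intersections at most $2\alpha\ell$.

Alice sends $\pm\sqrt{n/\ell}$ on $B_w$, with independent uniform signs, and zero elsewhere. Bob outputs the $w'$ that maximizes $\|Y_{B_{w'}}\|$.

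Under delay $1$, the inner product $\ip SX$ is a sum of martingale differences with second moment $O(n)$. So $\|Y_{B_w}\|^2\ge n+2\ip SX\ge n-o(n)$ with high probability. For $w'\ne w$, the triangle inequality gives $\|Y_{B_{w'}}\|\le(\sqrt\nu+\sqrt{2\alpha})\sqrt n$, which is smaller.\hfill$\blacksquare$

\section{Achievability with Long Delay}\label{sec:long}

We prove Theorem~\ref{thm:long}. Choose an integer $k\ge4$ so large that, with $\alpha=\frac{k-1}{k+1}$ and $\beta=\frac1{8k}$,
\begin{equation}\label{eq:k}
\frac{k+1}k\,\nu<\frac{1+3\nu}4,\qquad \Big(\frac{1+\nu}2\Big)^{k/2}\le\frac\beta4,\qquad R<\frac\alpha2\log\Big(1+\frac1{\sigma^2+\nu/\alpha}\Big).
\end{equation}
Fix $\theta>0$ with $\theta^2<1/(1+\sigma^2+\nu/\alpha)$ and $R<\frac\alpha2\log\frac1{1-\theta^2}$.

Let $\Delta=\lceil\Gamma\sqrt{n\log n}\rceil$, where $\Gamma$ is large in terms of $k$. Let $q$ be the largest power of two with $2(k+1)q\le\Delta$. A \emph{segment} now has $q$ positions, and a \emph{block} has $k+1$ segments. We use $B=\lfloor(n-q)/((k+1)q)\rfloor$ blocks, followed by one further segment, which we call block $B+1$.

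\emph{In this section all signals are divided by $\sqrt q$.} With $\Lambda=n/q$, Alice's energy budget becomes $\Lambda$ and James's becomes $\nu\Lambda$. The noise has variance $\sigma^2/q$ per coordinate. Note that $\Lambda/q=O(1/\log n)$.

\subsection{Keys, Pilots and Checks}

Index the coordinates of a segment by $x\in\mathbb F_2^{\log_2q}$. Consider the $2q^2$ orthogonal maps
\[
(Uv)_x=\pm(-1)^{b\cdot x}\,v_{x+a},\qquad a,b\in\mathbb F_2^{\log_2q},
\]
where the sign does not depend on $x$. If $U$ is uniform among them, then so is $U^{\mathsf T}$. Averaging over the sign, then $b$, then $a$ shows that
\begin{equation}\label{eq:iso}
\E\,Uv=0,\qquad \E\,(Uv)(Uv)^{\mathsf T}=\frac{\|v\|^2}q\,\mathrm{Id}.
\end{equation}

A \emph{key} is a $k$-tuple of such maps. Let $\mathcal K$ be the set of keys. For large $n$ we have $4n^4\le|\mathcal K|\le n^{2k}$. An \emph{edge} is a pair $(\kappa,\kappa')\in\mathcal K^2$, with \emph{tail} $\kappa$ and \emph{head} $\kappa'$.

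\begin{lemma}[\emph{Pilots}]\label{lem:pilot}
If $\Gamma$ and $n$ are large, there are unit vectors $h(e)\in\R^q$, one for each edge, with the following properties. Distinct edges satisfy $|\ip{h(e)}{h(e')}|\le1/12$. For every $s$ with $\|s\|^2\le\Lambda$, at most $72\|s\|^2$ edges satisfy $|\ip s{h(e)}|\ge1/3$.
\end{lemma}

\begin{lemma}[\emph{Data and Checks}]\label{lem:data}
There is a constant $L$ such that, for large $n$, the following exist: a $k$-linear form $T$ on $\R^q$ with $|T(v_1,\dots,v_k)|\le\prod_i\|v_i\|$, and, for each message $w$, a word $c(w)=(u_{b,i})_{b\le B,\,i<k}$ with segments $u_{b,i}\in\R^q$. They satisfy:
\begin{enumerate}
\item[(i)] $\|c(w)\|^2=B(k-1)$, and $\|u_{b,i}\|^2=1+o(1)$ uniformly;
\item[(ii)] for every $w$ and $b$ there is a unit vector $u_{b,k}$ with $T(u_{b,1},\dots,u_{b,k})\ge\beta$;
\item[(iii)] for every $y\ne0$, at most $L$ messages satisfy $\cos(c(w),y)\ge\theta$.
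\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:long}. The vector $u_{b,k}$ is the \emph{check} of block $b$. It makes $T$ at least $\beta$, which is only polynomially small in $k$. On vectors of mean energy less than one, $T$ is exponentially small in $k$. The next lemma shows that independent isotropic noise hardly affects $T$.

\begin{lemma}\label{lem:multi}
Let $\|a_i\|^2\le\chi$ for $i\le k$. Let $\xi_1,\dots,\xi_k$ be independent, with mean zero and $\E\,\xi_i\xi_i^{\mathsf T}\preceq(\chi/q)\,\mathrm{Id}$. Then $T(a_1+\xi_1,\dots,a_k+\xi_k)$ has mean $T(a_1,\dots,a_k)$ and variance at most $k(2\chi)^k/q$.
\end{lemma}

\begin{proof}
The difference between the two values of $T$ is
\[
\sum_iT(a_1+\xi_1,\dots,a_{i-1}+\xi_{i-1},\xi_i,a_{i+1},\dots,a_k)=\sum_i\ip{\xi_i}{g_i},
\]
where $g_i$ depends only on $\xi_1,\dots,\xi_{i-1}$. The terms are therefore martingale differences. Since $\E\|a_j+\xi_j\|^2\le2\chi$, the norm bound on $T$ gives $\E\|g_i\|^2\le(2\chi)^{k-1}$. Each term thus has second moment at most $(\chi/q)(2\chi)^{k-1}$.
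\end{proof}

\subsection{Encoding}

Let $\mathbb F$ be a field with $n^2\le|\mathbb F|\le2n^2$. Assign to the messages distinct polynomials $f_w\in\mathbb F[t]$ of degree less than $n$. Identify $\mathbb F^2$ with a subset of $\mathcal K$.

Alice draws independent uniform keys $\kappa_0,\dots,\kappa_B$ and an independent uniform $\gamma\in\mathbb F$. She sets $\kappa_{B+1}=(\gamma,f_w(\gamma))$. Write $\kappa_b=(U_{b,1},\dots,U_{b,k})$. In block $b\le B$ she sends
\[
U_{b,1}u_{b,1},\ \dots,\ U_{b,k}u_{b,k},\ h(\kappa_{b-1},\kappa_b).
\]
We call the first $k$ segments \emph{scrambled} and the last one the \emph{pilot segment}. In block $B+1$ she sends only the pilot $h(\kappa_B,\kappa_{B+1})$. Her total energy is $B(k+1)+1\le\Lambda$.

\subsection{Decoding}

Let $Y_{b,1},\dots,Y_{b,k}$ be the received scrambled segments of block $b$. Bob uses three tests.
\begin{itemize}
\item An edge $e$ is \emph{visible} in block $b$ if the received pilot segment has inner product at least $1/2$ with $h(e)$.
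\item A block $b\le B$ is \emph{quiet} if $\frac1k\sum_i\|Y_{b,i}\|^2\le1+\sigma^2+\frac{1+3\nu}4$.
\item A key $(U_1,\dots,U_k)$ \emph{passes} in block $b$ if $T(U_1^{\mathsf T}Y_{b,1},\dots,U_k^{\mathsf T}Y_{b,k})\ge\beta/2$.
\end{itemize}
He then proceeds as follows, declaring an error if a step fails.
\begin{enumerate}
\item In the first quiet block, he finds the unique visible edge whose head passes.
\item He extends this edge forward and backward to the unique path that uses one visible edge from each block. He reads off $\kappa_0,\dots,\kappa_{B+1}$.
\item He forms $\tilde Y=(U_{b,i}^{\mathsf T}Y_{b,i})_{b\le B,\,i<k}$ and lists the messages $w'$ with $\cos(c(w'),\tilde Y)\ge\theta$.
\item He outputs the unique listed $w'$ with $(\gamma,f_{w'}(\gamma))=\kappa_{B+1}$.
\end{enumerate}

\subsection{Analysis}

Fix $w$ and a jammer. The delay covers two full blocks. So James's noise $S_b$ in block $b$ depends only on $w$, his randomness, and blocks $1,\dots,b-2$. This is the only use of the delay, and it gives:
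\begin{equation}\label{eq:indep}
\text{given $S_b$, the variables $\kappa_{b-1}$, $\kappa_b$, $Z_b$ are independent, with their original laws.}
\end{equation}
Call an edge $e$ \emph{lit} in block $b$ if the pilot segment of $S_b$ has inner product at least $1/3$ in absolute value with $h(e)$. The lit edges are determined by $S_b$. By Lemma~\ref{lem:pilot}, there are at most $72\|S_b\|^2$ of them.

\paragraph{The pilots.} By \eqref{eq:indep}, with probability at least $1-144\Lambda/|\mathcal K|$, no edge lit in a block $b\le B+1$ has tail $\kappa_{b-1}$, and no edge lit in a block $b\le B$ has head $\kappa_b$. In particular the true edges are not lit. By the Gaussian tail bound, with high probability the noise in every pilot segment has inner product less than $1/12$ in absolute value with every pilot.

On these events every true edge is visible, since $1-\frac13-\frac1{12}>\frac12$. Every other visible edge is lit, since $\frac1{12}+\frac13+\frac1{12}=\frac12$. Consequently, once Step 1 returns a true edge, Step 2 returns all the true keys.

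\paragraph{The energies.} For a scrambled segment, consider
\[
\ip{S_{b,i}}{X_{b,i}},\qquad \ip{S_{b,i}}{Z_{b,i}},\qquad \ip{X_{b,i}}{Z_{b,i}},\qquad \|Z_{b,i}\|^2-\sigma^2 .
\]
By \eqref{eq:iso} and \eqref{eq:indep}, each has second moment $O((1+\E\|S_{b,i}\|^2)/q)$. The sum of these moments over all segments is $O(\Lambda/q)=O(1/\log n)$. By Chebyshev's inequality, with high probability all these quantities are at most $(\log n)^{-1/4}$ in absolute value.

Put $e_b=\frac1k\sum_{i\le k}\|S_{b,i}\|^2$. Then, uniformly in $b$,
\[
\frac1k\sum_i\|Y_{b,i}\|^2=1+\sigma^2+e_b+o(1).
\]
We have $\sum_bke_b\le\nu\Lambda$ and $B\sim\Lambda/(k+1)$, so some block has $e_b\le\frac{k+1}k\nu+o(1)$. By \eqref{eq:k}, that block is quiet. Moreover, every quiet block has $e_b\le\frac{1+\nu}2$.

\paragraph{The checks.} Condition on $S_b$, and suppose $e_b\le\frac{1+\nu}2$. We apply Lemma~\ref{lem:multi} twice, with $\chi=k+2+\sigma^2$. In both cases its hypotheses follow from \eqref{eq:iso} and \eqref{eq:indep}.

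For the true key,
\[
U_{b,i}^{\mathsf T}Y_{b,i}=u_{b,i}+U_{b,i}^{\mathsf T}(S_{b,i}+Z_{b,i}).
\]
Take $a_i=u_{b,i}$. The test statistic has mean at least $\beta$ and variance $O(1/q)$. So the true key passes with probability $1-O(1/q)$.

For the head $(U_1',\dots,U_k')$ of a lit edge, which is fixed by the conditioning,
\[
U_i'^{\mathsf T}Y_{b,i}=U_i'^{\mathsf T}S_{b,i}+U_i'^{\mathsf T}(U_{b,i}u_{b,i}+Z_{b,i}).
\]
Now take $a_i=U_i'^{\mathsf T}S_{b,i}$, so that Alice's signal plays the role of the noise. By the inequality of arithmetic and geometric means and \eqref{eq:k}, the mean of the statistic is at most
\[
\prod_i\|S_{b,i}\|\le e_b^{k/2}\le\beta/4 .
\]
So this key passes with probability $O(1/q)$.

Summing over the blocks and the lit edges, the probability of any such failure is at most
\[
\sum_b\big(1+72\,\E\|S_b\|^2\big)\,O(1/q)=O(\Lambda/q)=o(1).
\]
Hence, with high probability, Step 1 returns a true edge and Bob recovers all the keys.

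\paragraph{The message.} Define $\tilde Y$ and the list using the true keys. The energy estimates give
\[
\ip{\tilde Y}{c(w)}=B(k-1)(1+o(1)),\qquad \|\tilde Y\|^2\le B(k-1)\big(1+\sigma^2+\nu/\alpha+o(1)\big).
\]
So $w$ is on the list, by the choice of $\theta$. The list has at most $L$ entries. It is determined by the keys $\kappa_1,\dots,\kappa_B$ and the first $B$ blocks, so it is independent of $\gamma$. Two distinct polynomials of degree less than $n$ agree at $\gamma$ with probability at most $n/|\mathbb F|\le1/n$. Step 4 therefore fails with probability at most $L/n+o(1)$.

Finally, Bob recovers $\kappa_0,\dots,\kappa_B$ and $\gamma$, which make up all of Alice's randomness. If we regard them as part of the message, the encoder is deterministic, the rate is at least $R$, and the average error probability against uninformed jammers tends to zero. This proves Theorem~\ref{thm:long}.\hfill$\blacksquare$

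\section{Summary}

A quadratically constrained jammer loses his advantage in stages as his delay grows. One symbol of delay doubles the power that he needs to stop communication. As the delay grows further, the capacity rises to $C_*$. It stays there until the delay has order $\sqrt{n\log n}$, and beyond that order it equals the oblivious capacity.

Two questions about positive delays remain open. We do not find the exact capacity for a fixed delay $d\ge1$, only its positivity threshold and its limit as $d\to\infty$. For $\nu_0<\nu<1$ and $\Delta=c\sqrt{n\log n}$, our theorems show that the capacity tends to $C_*$ as $c\to0$ and to $\Cob$ as $c\to\infty$, but they do not give its value for a fixed $c$.

\appendix

\section{Proof of Lemma~\ref{lem:list}}\label{app:list}

If $x\in\R^\ell$ has uniformly distributed direction, then $1-\cos^2(x,y)$ has the $\mathrm{Beta}(\frac{\ell-1}2,\frac12)$ distribution. Its distribution function at $t$ is at most $t^{(\ell-1)/2}$, as one sees by rescaling the variable of integration. Hence
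\begin{equation}\label{eq:cap}
\Pr(\cos(x,y)\ge\theta)\le(1-\theta^2)^{(\ell-1)/2}\qquad(0\le\theta<1).
\end{equation}
Choose $0<\zeta<1$ so small that moving $\theta$ by at most $2\zeta$ within $[0,\theta_{\max}]$ changes $\frac12\log\frac1{1-\theta^2}$ by at most $\varepsilon/2$. Replace each $y_j/\|y_j\|$ by the nearest point in a $\zeta$-net of the sphere, of size at most $(3/\zeta)^\ell$. Replace $\theta_j$ by the largest multiple of $\zeta$ that is at most $\theta_j-\zeta$. If $\theta_j<\zeta$, drop the $j$-th condition instead.

A message that meets the original conditions also meets the rounded ones, and there are $e^{O(\ell)}$ sets of rounded conditions. By \eqref{eq:cap}, a given message meets a given set with probability at most $\exp(-K\ell(R+\varepsilon/2)+O(1))$. By independence, some $L+1$ messages meet it with probability at most $\exp(-(L+1)(K\ell\varepsilon/2-O(1)))$. For a large constant $L$, the union bound finishes the proof.\hfill$\blacksquare$

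\section{Proof of Lemma~\ref{lem:seeds}}\label{app:seeds}

A spiky vector has a coordinate whose square exceeds $\sqrt n/d$. By \eqref{eq:cap}, a given seed is spiky with probability $e^{-\Omega(\sqrt n)}$. Given $\mathcal C_j(w')$, by \eqref{eq:cap} and \eqref{eq:par}, a given seed is bad with probability at most
\[
n^22^{\ell/d}(1-\eta^2)^{(\ell-1)/2}=e^{-\Omega(n)} .
\]
In both cases the events are independent for different seeds. So more than $n$ of the $n^2$ seeds fail with probability at most $(n^2e^{-\Omega(\sqrt n)})^n=e^{-\Omega(n^{3/2})}$. There are only $e^{O(n)}$ choices of $(j,w,w')$.\hfill$\blacksquare$

\section{Proofs of Lemmas~\ref{lem:pilot} and~\ref{lem:data}}\label{app:long}

\begin{proof}[Proof of Lemma~\ref{lem:pilot}]
Give the pilots independent uniform coordinates $\pm1/\sqrt q$. There are at most $n^{4k}$ pilots. Hoeffding's inequality gives the first property with high probability.

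If $\Sigma$ is a sum of $t$ independent uniform signs, then $\E e^{\Sigma^2/(4t)}\le\sqrt2$, by comparison of moments with a Gaussian. Hence a sum of $t$ distinct pilots has squared norm above $4t$ with probability at most $(\sqrt2/e)^q\le e^{-q/2}$.

Let $t_1=\lfloor36\Lambda\rfloor+1$. If $\Gamma$ is large, then $4kt_1\log n\le q/4$. By the union bound, with high probability every sum of $t\le t_1$ distinct pilots has norm at most $2\sqrt t$.

Suppose $t\le t_1$ pilots satisfy $\ip s{h(e)}\ge1/3$. Summing gives $t/3\le2\sqrt t\,\|s\|$, so $t\le36\|s\|^2<t_1$. In particular there cannot be $t_1$ such pilots, and so there are at most $36\|s\|^2$ in all. The same holds for $-s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:data}]
Let $G$ be a $k$-linear form on $\R^q$ with independent standard Gaussian coefficients. We bound its norm by the usual net argument \cite{TS}. The sphere has a $\frac1{2k}$-net with at most $(1+4k)^q$ points, and $\|G\|$ is at most twice the maximum of $|G|$ on $k$-tuples of net points. Each such value of $G$ is a standard Gaussian. So, with high probability,
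\[
\|G\|\le4\sqrt{qk\log(1+4k)}\le4k\sqrt q .
\]
Put $T=G/(4k\sqrt q)$.

Independently, draw $2M$ words uniformly from the sphere of squared radius $B(k-1)$ in dimension $B(k-1)q\sim\alpha n$. Property (iii) holds with high probability by Lemma~\ref{lem:list}, with $K=1$ and $\delta=0$, and by the choice of $\theta$.

Write a word as a normalized Gaussian vector. The chi-square tail bound shows that all its segments satisfy $|\|u_{b,i}\|^2-1|\le q^{-1/4}$ with high probability. Given such a word, the vector that represents the linear form $G(u_{b,1},\dots,u_{b,k-1},\cdot)$ has independent centered Gaussian coordinates of variance $1+o(1)$. Its norm is at least $\sqrt q/2$ except with probability $e^{-\Omega(q)}$. Taking $u_{b,k}$ to be its direction gives $T(u_{b,1},\dots,u_{b,k})\ge1/(8k)=\beta$.

Thus each word satisfies (i) and (ii), in all blocks, with high probability. By Markov's inequality, with high probability at least $M$ of the $2M$ words do so. Keep $M$ of these.
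\end{proof}

\end{document}
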